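\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}

\title{\bf Fourier decay and rational linear patterns:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42A38; Secondary 28A80.}
\footnotetext{{\it Key words and phrases}. Fourier dimension, translation-invariant linear equation.}}

\vspace{-1.2cm}
\begin{abstract}
Liang and Pramanik proved that a closed subset of $[0,1]$ with Fourier dimension
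greater than $2/(v+1)$, where $v\ge2$, contains distinct points $x_0,\dots,x_v$ such that
\[ m_1x_1+\cdots+m_vx_v=(m_1+\cdots+m_v)x_0 \]
for some positive integers $m_1,\dots,m_v$. We give a proof of about one page, using
only Fourier inversion and a union bound. A product of disjoint pieces of the set is
covered by at most $N$ thin slabs, each bounded by a rational hyperplane. A slab whose
hyperplane misses the product has mass $o(1/N)$, so one of the hyperplanes must meet it.
The argument also shows that $m_1+\cdots+m_v$ can be any sufficiently large integer.
\end{abstract}

\tableofcontents

\section{Introduction}

Which notions of size force a set to contain a solution of a linear equation? In the
integers, positive density forces a three-term arithmetic progression, by Roth's theorem
\cite{Roth}, while Behrend \cite{Behrend} found progression-free subsets of
$\{1,\dots,N\}$ with $N^{1-o(1)}$ elements. On the real line, even full Hausdorff
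dimension forces very little. Keleti \cite{Keleti} showed that it is compatible with the
avoidance of any countable family of three-point patterns, and M\'ath\'e \cite{Mathe}
that it is compatible with linear independence over $\mathbb Q$.

\vskip0.1in\noindent
Fourier decay is a more demanding requirement. The \emph{Fourier dimension}
$\dim_{\mathbb F}(E)$ of a closed set $E\subseteq[0,1]$ is the supremum of the numbers
$2\beta\in[0,1]$ for which $E$ supports a probability measure $\mu$ satisfying, for some
$C>0$,
\begin{equation}\label{decay}
|\wh\mu(\xi)|\le C(1+|\xi|)^{-\beta}\quad\text{for all }\xi\in\R,
\qquad\text{where }\ \wh\mu(\xi):=\int e^{-ix\xi}\,d\mu(x).
\end{equation}
This article concerns the effect of \eqref{decay} on the translation-invariant equations
\begin{equation}\label{eqn}
\sum_{j=1}^v m_jx_j=m_0x_0,\qquad m_1,\dots,m_v\in\N:=\{1,2,\dots\},\qquad
m_0=\sum_{j=1}^v m_j .
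\end{equation}

\begin{definition}
A solution of a linear equation is \emph{nontrivial} if no two of its entries coincide.
A set $E$ \emph{contains} the solution if every entry belongs to $E$.
\end{definition}

\subsection{Statement of results}

{\L}aba and Pramanik \cite{LabaPramanik} found three-term progressions in the supports
of measures that obey \eqref{decay} and a ball condition, with suitable control of the
exponents and constants. Shmerkin \cite{Shmerkin} then showed that full Fourier dimension
alone does not force a progression. Liang and Pramanik \cite[Theorem 1.5]{LP} extended
his construction to any finite list of equations \eqref{eqn}. In the opposite direction,
they proved that a closed set with $\dim_{\mathbb F}(E)>2/(v+1)$ contains a nontrivial
solution of at least one such equation in $v+1$ variables \cite[Theorem 1.2]{LP}. We
reprove this last theorem, in the following slightly stronger form. The avoidance
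constructions of \cite{LP} are independent of it and are not treated here.

\begin{theorem}\label{main}
Let $v\ge2$ be an integer. Suppose that a closed set $E\subseteq[0,1]$ supports a
probability measure $\mu$ obeying \eqref{decay} with $\beta>\frac1{v+1}$. Then there is
$N_0$ such that, for every integer $N\ge N_0$, the set $E$ contains a nontrivial solution
of an equation \eqref{eqn} with $m_0=N$.
\end{theorem}

\noindent\emph{Remarks:}
\begin{enumerate}
\item The equations in \cite{LP} are normalized by $\gcd(m_0,\dots,m_v)=1$. This is
automatic when $N$ is prime, so Theorem \ref{main} contains \cite[Theorem 1.2]{LP} in
full. Taking $v$ large, one also recovers the corollary that a closed subset of $[0,1]$
with positive Fourier dimension is linearly dependent over $\mathbb Q$.
\item The threshold $2/(v+1)$ appears earlier in work of K\"orner
\cite[Lemma 2.3]{Korner}. His relation holds modulo $1$, and its integer coefficients
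are only required not to vanish simultaneously.
\item Cruz \cite{Cruz} has adapted the proof in \cite{LP} to the equations
$ax_1+bx_2=cy_1+dy_2$ with $a+b=c+d$. The theorem of Liang and Pramanik is also discussed
in the recent lecture notes \cite[Theorem 38]{Bright}. Our comparison below is with the
arguments in \cite{LP} and \cite{Cruz}.
\end{enumerate}

\noindent Small changes to the proof give two supplements. Neither is needed for
Theorem \ref{main}.

\begin{proposition}\label{uniform}
In Theorem \ref{main}, $N_0$ can be chosen to depend only on $v$, $\beta$ and $C$.
\end{proposition}

\noindent Thus, once $v$, $\beta$ and $C$ are fixed, there is already a \emph{finite}
list of equations that cannot be avoided.

\begin{proposition}\label{twosided}
Let $v\ge2$ and $w\ge1$ be integers. Suppose that a closed set $E\subseteq[0,1]$ supports
a probability measure $\mu$ with $\wh\mu\in L^{v+w}(\R)$. Then $E$ contains a nontrivial
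solution of some equation
\[
\sum_{j=1}^v m_jx_j=\sum_{\ell=1}^w n_\ell y_\ell,\qquad m_j,n_\ell\in\N,\qquad
\sum_{j=1}^v m_j=\sum_{\ell=1}^w n_\ell .
\]
\end{proposition}

\noindent The case $w=1$ weakens the hypothesis of \cite[Theorem 1.2]{LP} to
$\wh\mu\in L^{v+1}$. The case $v=w=2$ gives \cite[Theorem 1]{Cruz} for closed sets. A
multivariate version of that result is announced in \cite{Cruz} as work in progress.

\subsection{Proof overview and layout of the article}

The proof in \cite{LP} attaches to each \emph{real} coefficient vector $\mathbf t$ a
measure $\Lambda_{\mathbf t}$ on the set of solutions, obtained as a weak limit of
mollified measures. One has to construct this limit, locate its support, show that it
gives no mass to trivial solutions, and prove that it is continuous in $\mathbf t$. If it
vanishes for rational $\mathbf t$, it then vanishes for all $\mathbf t$. This is ruled
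out by integrating along a segment of coefficients, which requires a further estimate at
the endpoints of the segment. These steps occupy Sections 2 and 3 of \cite{LP}, and
\cite{Cruz} follows the same scheme.

\vskip0.1in\noindent
Our proof needs no measure on the solution set, no mollification and no continuity in the
coefficients. We first confine the variables to disjoint intervals. This excludes trivial
solutions, and it also keeps the relevant coefficients away from zero. We then fix one
large denominator $N$ and cover the resulting product set by at most $N$ slabs
$\{0\le f\le v/N\}$, where each $f=0$ is an equation \eqref{eqn} divided by $m_0=N$.
Under the product measure, $f$ has a H\"older continuous density on the line. If $f$ has
no zero in the product set, this density vanishes at the origin, and the slab has mass
$O(N^{-1-\gamma})$ for some $\gamma>0$. For large $N$, this cannot happen to all the
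slabs.

\vskip0.1in\noindent
Several ingredients are borrowed. The segment of coefficients, the ordering of the
variables, the product bound for the Fourier transform, and the idea that the hyperplanes
along the segment sweep out all the mass come from \cite{LP}. The use of a convolution
with integrable Fourier transform to produce a linear relation goes back to K\"orner
\cite{Korner}. Finding configurations through a continuous push-forward density is the
method of Mattila and Sj\"olin \cite{MS}, and passing to separated pieces to exclude
degenerate configurations is customary in that setting; see for instance \cite{PR}. The
stability of Fourier decay under smooth cutoffs is standard; see for instance \cite{EPS}.
Our contribution is the observation that, after localization, a finite covering and one
H\"older estimate replace the whole analysis of the measures $\Lambda_{\mathbf t}$.

\vskip0.1in\noindent
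Section \ref{sec-main} contains the complete proof of Theorem \ref{main}. The two
propositions are proved in Section \ref{sec-var}.

\section{Rational linear patterns via a covering by slabs}\label{sec-main}

The only result that we quote is the Fourier inversion theorem
\cite[Section XV.3]{Feller}: a probability measure $\nu$ on $\R$ with $\wh\nu\in L^1(\R)$
has the continuous density
\begin{equation}\label{inversion}
g(u)=\frac1{2\pi}\int_\R e^{iu\xi}\,\wh\nu(\xi)\,d\xi .
\end{equation}
The constants implicit in the notation $\lesssim$ never depend on $\xi$, $u$, $s$ or $N$.

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
\emph{Step 1: Separating the variables.}
The $(v+1)$-fold convolution of $\mu$ has an integrable Fourier transform, hence a
density. In particular, $\supp\mu$ is infinite. Choose disjoint compact intervals,
arranged from left to right as
\[ I_1<I_0<I_2<\cdots<I_v, \]
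each with a point of $\supp\mu$ in its interior. Choose smooth functions $\varphi_j\ge0$
supported in $I_j$ such that $\mu_j:=\varphi_j\mu$ are probability measures. Since
$2\pi\wh\mu_j=\wh\varphi_j*\wh\mu$ and $1+|\xi|\le(1+|\eta|)(1+|\xi-\eta|)$, we have
\begin{equation}\label{local}
|\wh\mu_j(\xi)|\le C(1+|\xi|)^{-\beta}\int_\R|\wh\varphi_j(\eta)|(1+|\eta|)^{\beta}\,d\eta
\lesssim(1+|\xi|)^{-\beta}.
\end{equation}
The probability measure $\PP:=\mu_0\times\cdots\times\mu_v$ is carried by the compact set
$K:=\prod_{j=0}^v(E\cap I_j)$. Every point of $K$ has distinct entries, all in $E$.

\vskip0.1in\noindent
\emph{Step 2: Covering $K$ by slabs.}
For $s\in\R$, consider the linear form
\begin{equation}\label{form}
f_s(x):=(x_0-x_1)-s\sum_{j=2}^v(x_j-x_1)
=x_0-\bigl(1-(v-1)s\bigr)x_1-s\sum_{j=2}^vx_j .
\end{equation}
On $K$ we have $0<x_0-x_1<x_j-x_1\le1$ for $j\ge2$. Hence the continuous function
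\[ r(x):=\frac{x_0-x_1}{\sum_{j=2}^v(x_j-x_1)} \]
maps $K$ into $(0,\frac1{v-1})$, and by compactness into $[2c,\frac1{v-1}-c]$ for some
$c>0$. Given an integer $N\ge1/c$, let $S_N$ be the set of multiples of $1/N$ in
$[c,\frac1{v-1}-c]$, so that $\#S_N\le N$. For $x\in K$, rounding $r(x)$ down to a
multiple of $1/N$ gives an $s\in S_N$ with
\[ 0\le f_s(x)=\bigl(r(x)-s\bigr)\sum_{j=2}^v(x_j-x_1)\le\frac vN . \]
Therefore
\begin{equation}\label{cover}
1\le\sum_{s\in S_N}\PP\{0\le f_s\le v/N\}.
\end{equation}

\vskip0.1in\noindent
\emph{Step 3: A slab without solutions has small mass.}
Let $s\in S_N$, and let $\nu_s$ be the image of $\PP$ under $f_s$. The coefficients
$a_0,\dots,a_v$ of $f_s$ all have absolute value at least $c$, so \eqref{local} gives
\[ |\wh\nu_s(\xi)|=\prod_{j=0}^v|\wh\mu_j(a_j\xi)|\lesssim(1+|\xi|)^{-(v+1)\beta}. \]
Thus $\nu_s$ has a continuous density $g_s$. Fix $\gamma\in(0,1)$ with
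$(v+1)\beta>1+\gamma$. By \eqref{inversion} and the inequality
$|e^{i\theta}-1|\le2|\theta|^\gamma$,
\begin{equation}\label{holder}
|g_s(u)-g_s(0)|\lesssim|u|^\gamma\int_\R|\xi|^\gamma(1+|\xi|)^{-(v+1)\beta}\,d\xi
\lesssim|u|^\gamma .
\end{equation}
Suppose that $f_s$ has no zero in $K$. Then $\nu_s$ is carried by the compact set
$f_s(K)$, which omits $0$. Hence $g_s(0)=0$, and \eqref{holder} yields
\begin{equation}\label{thin}
\PP\{0\le f_s\le v/N\}=\int_0^{v/N}g_s(u)\,du\lesssim N^{-1-\gamma}.
\end{equation}
If this held for every $s\in S_N$, then \eqref{cover} would give $1\lesssim N^{-\gamma}$.
So for every sufficiently large $N$ there is $s=k/N\in S_N$ for which $f_s$ has a zero in
$K$. By \eqref{form}, this zero is a nontrivial solution in $E$ of
\[ \bigl(N-(v-1)k\bigr)x_1+kx_2+\cdots+kx_v=Nx_0 . \]
The coefficients on the left are integers with sum $N$, and they are positive because
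$0<k/N<\frac1{v-1}$.
\end{proof}

\section{Two variations on the argument}\label{sec-var}

\subsection{Proof of Proposition \ref{uniform}}

\begin{proof}
The threshold $N_0$ found above depends only on $v$, $\beta$, $c$ and the implicit
constant in \eqref{local}. It suffices to control the last two in terms of $v$, $\beta$
and $C$.

By \eqref{inversion}, the density of $\mu^{*(v+1)}$ is bounded by some $B=B(v,\beta,C)$.
Every interval $I$ therefore satisfies
\[ \mu(I)^{v+1}\le\mu^{*(v+1)}(I+\cdots+I)\le(v+1)B|I| . \]
So $\mu$ has no atoms, and we can cut $[0,1]$ into $2v+1$ consecutive intervals of mass
$1/(2v+1)$. Each has length at least $3\delta$, for some $\delta=\delta(v,\beta,C)>0$.
Let $I_1,I_0,I_2,\dots,I_v$ be the closed $\delta$-neighbourhoods of the odd-numbered
intervals, in order. Their mutual distances are at least $\delta$.

Take smooth functions $\psi_j\ge0$, supported in $I_j$ and equal to $1$ on the
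corresponding odd-numbered interval, with $\|\psi_j^{(n)}\|_\infty$ bounded in terms of
$n$ and $\delta$ for each $n\ge0$. Set $\varphi_j:=\psi_j/\int\psi_j\,d\mu$. The
denominator is at least $1/(2v+1)$, so the constant in \eqref{local} depends only on $v$,
$\beta$ and $C$. Finally, for $x\in K$,
\[
r(x)\ge\frac{\delta}{v-1}\qquad\text{and}\qquad
\frac1{v-1}-r(x)=\frac{\sum_{j=2}^v(x_j-x_0)}{(v-1)\sum_{j=2}^v(x_j-x_1)}
\ge\frac\delta{v-1},
\]
so we may take $c=\delta/(2v)$.
\end{proof}

\subsection{Proof of Proposition \ref{twosided}}

\begin{proof}
Put $p=v+w$. Since $\mu^{*p}$ has a density, $\supp\mu$ is infinite. Carry out the
localization of Step 1 with $p$ intervals
\[ I_1<I_1'<\cdots<I_w'<I_2<\cdots<I_v, \]
where $x_j\in I_j$ and $y_\ell\in I'_\ell$. This gives probability measures $\mu_j$ and
$\mu'_\ell$, whose Fourier transforms lie in $L^p$ by Young's inequality. Let $\PP$ be
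their product, and $K\subseteq E^p$ the corresponding compact product set.

Define $f_s$ and $r$ as before, with $x_0$ now standing for $(y_1+\cdots+y_w)/w$. We
still have $x_1<x_0<x_2$ on $K$, so Step 2 and \eqref{cover} are unchanged. For
$s\in S_N$, the $p$ coefficients of $f_s$ have absolute value at least $\min(c,1/w)$.
Thus $\wh\nu_s$ is a product of $p$ functions whose $L^p$ norms are bounded independently
of $s$ and $N$, and one of these functions is $\wh{\mu'_1}(\xi/w)$. H\"older's inequality
shows that $\wh\nu_s\in L^1$ and that
\[
|g_s(u)-g_s(0)|\lesssim
\Bigl(\int_\R|e^{iu\xi}-1|^p\,\bigl|\wh{\mu'_1}(\xi/w)\bigr|^p\,d\xi\Bigr)^{1/p}.
\]
The right side does not involve $s$, and tends to $0$ as $u\to0$ by dominated
convergence. If $f_s$ has no zero in $K$, we therefore obtain \eqref{thin} with the bound
$o(1/N)$, uniformly in $s\in S_N$. By \eqref{cover}, for large $N$ there is again some
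$s=k/N\in S_N$ for which $f_s$ has a zero in $K$. This zero is a nontrivial solution of
\[ w\bigl(N-(v-1)k\bigr)x_1+wk(x_2+\cdots+x_v)=N(y_1+\cdots+y_w), \]
where the coefficients on each side are positive integers with sum $wN$.
\end{proof}

\end{document}
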